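\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\let\temp\phi
\let\phi\varphi
\let\varphi\temp

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\title[Sharp constants for extension and duality]{Sharp constants for extensions of noncommutative convex sets and duality for operator systems}
\author{Claude}
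\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constants in the extension theorem and the dualizability criterion of Humeniuk, Kennedy and Manor. In both results, the constant at matrix level $n$ is at most $2n/m-1$ times the constant at level $m\le n$, and this is optimal. For ordinary compact convex sets and for function systems, we compute the smaller optimal factors between levels $1$ and $n$. We show that a function system of nontrivial type is dualizable exactly when its bidual has an order unit, and that this fails for a function system of cotype $2$. We also characterize the operator spaces on which positive generation always implies dualizability.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By an operator system we mean a nonzero closed selfadjoint subspace $S\subseteq B(H)$, possibly without a unit, with the induced matrix norms and matrix order \cite{Wer}. A function system is such a subspace of a commutative C*-algebra. The dual $S^*$ carries matrix norms and a matrix order of its own, and $S$ is \emph{dualizable} if there is a complete order embedding $\Phi:S^*\to B(H')$ that is completely bounded and completely bounded below. The \emph{distortion} $d(S)$ is the infimum of $\|\Phi\|_\cb\|\Phi^{-1}\|_\cb$ over these maps, with $d(S)=\infty$ if there are none.

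Ng \cite{Ng} proved that $S$ is dualizable exactly when selfadjoint matrices over $S$ are differences of positive ones with a bound independent of their size; see also Han \cite{Han}. Jia and Ng \cite{JN} showed that approximately unital systems are dualizable. Humeniuk, Kennedy and Manor \cite{HKM} found a geometric criterion, together with a noncommutative (nc) version of Taylor's extension theorem for compact convex sets \cite{Tay}. Their criteria involve all matrix levels at once, and their proofs lose constant factors. They asked whether the first level is enough for function systems, that is, whether a positively generated function system is dualizable \cite[Question 7.3]{HKM}.

A recent result of Araiza and Oikhberg \cite[Proposition 9.4]{AO} implies that it is not. They show that a Banach lattice with its minimal matrix structure has uniformly bounded positive decompositions if and only if it is lattice isomorphic to an AM-space. Here we determine exactly how much one level controls another, and we treat orders that are not lattice orders.

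\bigskip

Let $K\subseteq L$ be compact nc convex sets, viewed as sets of matrix states of the operator system $A(L)$ of continuous affine nc functions. Let $e_n$ be the infimum of the constants $C$ such that every selfadjoint $a\in M_n(A(K))$ extends to some $b\in M_n(A(L))$ with $\|b\|\le C\|a\|$. The extension theorem \cite[Theorem A, Proposition 4.6]{HKM} decides when $\sup_n e_n<\infty$. We write $K^\pm$ for the closed matrix convex hull of $K\cup(-K)$. In Section \ref{sec:extension}, we prove the following sharp form of that theorem.

\begin{introtheorem}\label{thm:A}
Let $K\subseteq L$ be compact nc convex sets.
\begin{enumerate}
\item $e_n=\inf\{C>0 : L^\pm_n\cap\Span_\R K^\pm_n\subseteq CK^\pm_n\}$.
\item $e_n\le(2n/m-1)e_m$ whenever $m\le n$. For each $m$, there is an inclusion with $e_n=2n/m-1$ for all $n\ge m$.
\item For ordinary compact convex sets, where $M_n(A(K))$ consists of the continuous affine functions $K\to M_n$, we have $e_n\le\lambda_ne_1$ with
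\[
\lambda_n=2n\Big(\frac{n}{n+1}\Big)^{n-1}-1.
\]
For each $n$, there is such an inclusion with $e_1=1$ and $e_n=\lambda_n$.
\end{enumerate}
\end{introtheorem}

Now let $K$ be the nc quasistate space of an operator system $S$, and put
\[
c_n=c_n(S)=\inf\{C>0:(K_n-\R_+K_n)\cap\R_+K_n\subseteq CK_n\}.
\]
The criterion \cite[Theorem B]{HKM} says that $S$ is dualizable if and only if $\sup_nc_n<\infty$. In Section \ref{sec:dual}, we sharpen it in the same way.

\begin{introtheorem}\label{thm:B}
Let $S$ be an operator system with nc quasistate space $K$.
\begin{enumerate}
\item $c_n$ is the infimum of the constants $C$ such that for every $x\in M_n(S)^\sa$ there is $y\in M_n(S)^+$ with $x\le y$ and $\|y\|\le C\|x\|$.
\item $d(S)=\inf\{C>0:(K-\R_+K)\cap(\R_+K-K)\subseteq CK^\pm\}$, and
\[
\sup_nc_n\le d(S)\le 2\sup_nc_n+1.
\]
\item $c_n\le(2n/m-1)c_m$ whenever $m\le n$. For each $m$, there is an operator system with $c_n=2n/m-1$ for all $n\ge m$.
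\end{enumerate}
\end{introtheorem}

The exact formulas are matrix versions of the classical duality between normal and generating cones \cite{AE}, and the embedding that attains $d(S)$ is the one used by Ng. The number $2n/m-1$ was found by Aubrun, Davidson, M\"uller-Hermes, Paulsen and Rahaman \cite[Section 3]{ADMPR} as the largest cb-norm of a unital $m$-positive map into $M_n$. Lemma \ref{lem:average} below is a form of their estimate, and Theorem \ref{thm:A}(2) is essentially a geometric restatement of their theorem.

For function systems a different constant appears. For $n\ge2$, let $\delta_n\in(0,1)$ be the solution of $(1-\delta)^n(1+n\delta)=1/2$, and put
\[
\kappa_n=\frac{(1-\delta_n)(1+n\delta_n)}{n\delta_n^2}.
\]
Then $\kappa_2=2$ and $\kappa_n/n\to(1+\tau)/\tau^2\approx0.9508$, where $\tau>0$ solves $(1+\tau)e^{-\tau}=1/2$. In Section \ref{sec:function}, we obtain the optimal quantitative answer to the question of Humeniuk, Kennedy and Manor.

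\begin{introtheorem}\label{thm:C}
Every function system satisfies $c_n\le\kappa_nc_1+1/2$ for all $n\ge 2$. For each $M\ge1$, there is a function system with
\[
c_1\le\frac{M+3}{2}\qquad\text{and}\qquad c_n\ge\frac{M}{2}\,\kappa_n\quad\text{for all }n\ge2.
\]
In particular, no factor $\kappa_n$ can be replaced by a smaller number, even if the additive constant is increased.
\end{introtheorem}

The theorem of Araiza and Oikhberg suggests that a function system should be dualizable only when its bidual has an order unit. In Section \ref{sec:units}, we prove this for arbitrary cones under a hypothesis on the Banach space, and we disprove it in general.

\begin{introtheorem}\label{thm:D}
A function system $S$ of nontrivial Rademacher type is dualizable if and only if $S^{**}$ has an order unit. On the other hand, there is a dualizable function system of cotype $2$ whose bidual has no order unit.
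\end{introtheorem}

Thus a superreflexive function system is dualizable exactly when it has an order unit. Finally, in Section \ref{sec:generation}, we determine when the first level does suffice.

\begin{introtheorem}\label{thm:E}
Let $E\subseteq B(H)$ be a nonzero closed selfadjoint subspace. The following are equivalent:
\begin{enumerate}
\item $E$ is completely isomorphic to a maximal operator space.
\item Every positively generated operator system that is the image of $E$ under a selfadjoint complete isomorphism of operator spaces is dualizable.
\end{enumerate}
\end{introtheorem}

\section{Background}\label{sec:background}

\subsection{Duals and separation}
We refer to \cite{DK,HKM} for nc convexity and to \cite{Pau} for operator spaces. Only finite matrix levels will be needed. We identify $M_n(S^*)$ with the space of completely bounded maps $S\to M_n$, normed by the cb-norm and ordered by complete positivity. We write $\phi(x)$ for the amplification of $\phi$ applied to a matrix $x$. The quasistate space $K$ has as its $n$th level the positive part of the unit ball of $M_n(S^*)$. Hence $\R_+K_n$ is the positive cone.

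For selfadjoint $\phi\in M_n(S^*)$, Smith's lemma \cite{Smi} takes the form
\begin{equation}\label{eq:smith}
\|\phi\|=\sup\{\|\phi(x)\|:x\in M_n(S)^\sa,\ \|x\|\le1\}.
\end{equation}
Indeed, replacing $x$ by $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$ shows that selfadjoint matrices $x\in M_k(S)$ suffice. A vector in $\C^k\otimes\C^n$ lies in $W\otimes\C^n$ for some $W$ of dimension at most $n$, and we may compress $x$ to $W$.

We use the Effros--Winkler separation theorem \cite[Theorem 5.4]{EW} in its selfadjoint form, obtained by taking real parts. Let $(V,V')$ be $(S,S^*)$ or $(S^*,S)$. Let $D$ be a matrix convex set of selfadjoint matrices over $V$ that contains $0$ and has $\sigma(V,V')$-closed levels. If $v\in M_n(V)^\sa\setminus D_n$, then some element of $M_n(V')^\sa$ has matrix pairing $\le1$ with every point of $D$, but not with $v$.

\begin{lemma}\label{lem:ball}
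Let $F$ be a set of selfadjoint matrices over $S^*$ such that $\|x\|=\sup_{\eta\in F}\|\eta(x)\|$ for every matrix $x$ over $S$. Then $F^\pm_n$ is the unit ball of $M_n(S^*)^\sa$.
\end{lemma}

\begin{proof}
The set $F^\pm_n$ is contained in the ball. If $\phi\notin F_n^\pm$ is selfadjoint, then there is a selfadjoint $x$ with $\pm\eta(x)\le1$ for all $\eta\in F$ and $\phi(x)\not\le1$. Hence $\|x\|\le1$ and $\|\phi\|>1$.
\end{proof}

Closures will be removed by the usual series argument.

\begin{lemma}\label{lem:series}
Let $A:Z\to W$ be a bounded operator between real Banach spaces. Let $G\subseteq Z$ be closed, bounded and convex with $0\in G$, and let $P\subseteq W$ be a closed convex cone. If the unit ball of $W$ lies in the closure of $A(G)-P$, then it lies in $(1+\eps)A(G)-P$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Fix $0<r<1$. By successive approximation, any $w$ in the unit ball can be written as $\sum_{k\ge0}r^k(Az_k-p_k)$ with $z_k\in G$ and $p_k\in P$. Then $z=\sum r^kz_k$ belongs to $(1-r)^{-1}G$, and $Az-w\in P$.
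\end{proof}

\subsection{Averaging over the unitary group}
Let $\Omega$ denote the unit sphere of $\C^n$, with its invariant probability measure. For $n\ge2$ and fixed $v\in\Omega$, the random variable $t=|\langle v,w\rangle|^2$ has density $(n-1)(1-t)^{n-2}$ on $[0,1]$. For $x\in M_n(S)$ and $v\in\Omega$, we put $x_v=v^*xv\in S$. If $S$ is a function system and $x$ is selfadjoint, then
\begin{equation}\label{eq:min}
\|x\|=\sup_{v\in\Omega}\|x_v\|,\qquad x\ge0\iff x_v\ge0\text{ for all }v\in\Omega.
\end{equation}

Let $m<n$, let $V:\C^m\to\C^n$ be a Haar distributed isometry, and let $p=VV^*$. Then
\begin{equation}\label{eq:twirl}
\E\Big[pap-\frac1n\tr\big((1-p)a\big)\,p\Big]=\frac{m^2}{n^2}\,a\qquad(a\in M_n).
\end{equation}
To see this, note that the left side commutes with unitary conjugation, so it equals $\alpha a+\beta\tr(a)1$ for some scalars $\alpha,\beta$. Taking $a=1$ gives $\alpha+n\beta=m^2/n^2$. Taking the trace of the linear map gives $n^2\alpha+n\beta=m^2$. Hence $\alpha=m^2/n^2$ and $\beta=0$.

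\begin{lemma}[cf.\ \cite{ADMPR}]\label{lem:average}
Let $D$ be a matrix convex set of selfadjoint matrices over $S^*$. If $\|\eta\|\le r$ for all $\eta\in D_m$, then $\|\phi\|\le(2n/m-1)r$ for all $n\ge m$ and $\phi\in D_n$.
\end{lemma}

\begin{proof}
Assume $n>m$. The maps $\eta'_V=V^*\phi V$ and $\eta''_V=(n-m)^{-1}\tr((1-p)\phi)\,1_m$ belong to $D_m$. By \eqref{eq:twirl},
\[
\phi=\frac nm\,\phi'-\Big(\frac nm-1\Big)\phi'',\qquad
\phi'=\frac nm\E[V\eta'_VV^*],\quad\phi''=\frac nm\E[V\eta''_VV^*].
\]
Since $\frac nm\E[VV^*]=1$, both $\phi'$ and $\phi''$ have norm at most $r$.
\end{proof}

\section{Extension constants for compact nc convex sets}\label{sec:extension}

The following example, in which $K_m=L_m$, is used again in Section \ref{sec:dual}.

\begin{example}\label{eg:compacts}
Fix $m$. Let $T$ be the unitization of the compact operators on $\ell^2$, let $L$ be its nc state space, and let $K$ be the closed nc convex hull of $L_m$. The restriction of $x\in M_k(T)$ to $K$ has norm $\sup_{\theta\in L_m}\|\theta(x)\|$. For selfadjoint $x\in M_m(T)$ this equals $\|x\|$, since every vector in $\C^m\otimes\ell^2$ lies in $\C^m\otimes W$ for some $W$ of dimension $m$.

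For $n\ge m$, put $\chi_n=\sum_{i,j\le n}E_{ij}\otimes E_{ij}\in M_n(T)$ and
\[
\zeta_n=\frac2m\chi_n-1.
\]
Since $\chi_n/n$ is a projection, $\|\zeta_n\|=2n/m-1$. This norm is unchanged when $T$ is compressed to the first $n$ coordinates. If $\theta\in L_m$, then $\theta(\chi_n)$ is positive and has trace $\sum_i\tr\theta(E_{ii})\le m$. Hence $\|\theta(\zeta_n)\|\le1$, and the restriction of $\zeta_n$ to $K$ is a contraction.

By \eqref{eq:smith}, a selfadjoint map $T\to M_m$ has the same cb-norm for the original matrix norms as for those induced by $K$. Therefore
\begin{equation}\label{eq:zeta}
\|\theta(\zeta_n)\|\le1\quad\text{for every selfadjoint complete contraction }\theta:T\to M_m.
\end{equation}
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Let $\rho:A(L)\to A(K)$ be the restriction map. A selfadjoint functional on $A(K)$ has the form $sx-s'x'$ with $x,x'\in K_1$ and $s,s'\ge0$. If it annihilates the range of $\rho$, then it is zero, because $A(L)$ is unital and separates points. So $\rho$ has dense range and $\rho^*$ is injective.

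By Lemma \ref{lem:ball}, $L_n^\pm$ is the unit ball of $M_n(A(L)^*)^\sa$, and $K_n^\pm$ is the image under $\rho^*$ of the unit ball of $M_n(A(K)^*)^\sa$. The inclusion in (1) therefore says that
\begin{equation}\label{eq:below}
\|\phi\|\le C\|\rho^*\phi\|\qquad(\phi\in M_n(A(K)^*)^\sa).
\end{equation}
If extensions with constant $C$ exist at level $n$, then \eqref{eq:below} follows from \eqref{eq:smith}.

Conversely, assume \eqref{eq:below}. Let $D$ be the levelwise closure of the image under $\rho$ of the selfadjoint ball of radius $C$. Suppose that a selfadjoint contraction $a\in M_n(A(K))$ lies outside $D$. Separation gives a selfadjoint $\phi\in M_n(A(K)^*)$ with $C\|\rho^*\phi\|\le1$ and $\phi(a)\not\le1$, which contradicts \eqref{eq:below}. Lemma \ref{lem:series} now gives $e_n\le C$.

\medskip

(2) For the inequality, apply Lemma \ref{lem:average} to the set of selfadjoint $\phi$ with $\|\rho^*\phi\|\le1$, and use \eqref{eq:below}. In Example \ref{eg:compacts}, $\rho$ is isometric on $M_m(T)^\sa$ and has dense range, so it is bijective and $e_m=1$. The contraction $\rho(\zeta_n)$ has $\zeta_n$ as its only extension, so $e_n\ge2n/m-1$.

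\medskip

(3) We may assume $n\ge2$ and $e_1<\infty$. Put $W(w)=n((n+1)ww^*-1)$ for $w\in\Omega$. The case $m=1$ of \eqref{eq:twirl} says that $\int\langle aw,w\rangle W(w)\,dw=a$ for $a\in M_n$. Since $\E t=1/n$ and $\E(t-s)_+=(1-s)^n/n$, we also have
\begin{equation}\label{eq:lambda}
\int|\langle W(w)v,v\rangle|\,dw=n\,\E|(n+1)t-1|=\lambda_n\qquad(v\in\Omega).
\end{equation}

Let $a\in M_n(A(K))$ be a selfadjoint contraction, and let $\eps>0$. The functions $a_w$ span a finite dimensional real space, on which we fix a linear extension operator $\Lambda$. Partition $\Omega$ into finitely many Borel sets of small diameter, and choose a point $w_j$ in the $j$th set. Choose a real extension $b_j$ of $a_{w_j}$ with norm at most $e_1+\eps$. For $w$ in the $j$th set, put $b^w=b_j+\Lambda(a_w-a_{w_j})$. This extends $a_w$, and has norm at most $e_1+2\eps$ if the partition is fine enough. Then $b=\int W(w)\otimes b^w\,dw$ extends $a$. By \eqref{eq:min} and \eqref{eq:lambda}, $\|b\|\le\lambda_n(e_1+2\eps)$.

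For optimality, we use the averaging method for minimal projections. Let $L$ be the unit ball of the real space $\ell^\infty(\Omega)$ with the weak-$*$ topology. Let $K$ consist of the functions $h_a(w)=\langle aw,w\rangle$, where $a\in M_n$ is a selfadjoint contraction. A real affine function on $K$ has the form $h_a\mapsto s+\tr(\sigma a)$, and its norm is $|s|+\|\sigma\|_1$. If $\sigma=\sum_j\mu_jw_jw_j^*$ is a spectral decomposition, then $h\mapsto s+\sum_j\mu_jh(w_j)$ is an extension with the same norm. Hence $e_1=1$.

The affine function $h_a\mapsto a$ has norm one. A selfadjoint extension of it has the form $b(h)=\sum_wh(w)b(w)$ for a summable family $b(w)\in M_n^\sa$ with $\sum_w\langle aw,w\rangle b(w)=a$ for all $a$. Taking the trace of this linear map, and then taking $a=1$, gives
\[
\sum_w\langle b(w)w,w\rangle=n^2,\qquad\sum_w\tr b(w)=n.
\]
By invariance, $\int\sgn\big((n+1)|\langle v,w\rangle|^2-1\big)vv^*\,dv=\alpha ww^*+\beta1$, with $\alpha$ and $\beta$ independent of $w$. Therefore
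\[
\|b\|\ge\int\sum_w|\langle b(w)v,v\rangle|\,dv\ge\sum_w\tr\big(b(w)(\alpha ww^*+\beta1)\big)=\alpha n^2+\beta n.
\]
Since $\langle W(w)w,w\rangle=n^2$ and $\tr W(w)=n$, the right side equals $\tr(W(w)(\alpha ww^*+\beta1))$. This is $\lambda_n$ by \eqref{eq:lambda}.
\end{proof}

\section{Dualizability constants via nc quasistate spaces}\label{sec:dual}

Let $K$ be the nc quasistate space of $S$, and put
\[
I=(K-\R_+K)\cap\R_+K=\{\phi:0\le\phi\le\psi\text{ for some }\psi\in K\}.
\]
This set is matrix convex, and $c_n=\sup\{\|\phi\|:\phi\in I_n\}\ge1$. By Lemma \ref{lem:ball}, $K^\pm$ is the selfadjoint unit ball.

\begin{lemma}\label{lem:polar}
A selfadjoint $\phi\in M_n(S^*)$ belongs to $K-\R_+K$ if and only if $\phi(u)\le1$ for every positive contractive matrix $u$ over $S$.
\end{lemma}

\begin{proof}
Necessity is clear. The set $K-\R_+K$ is matrix convex and contains $0$. It is weak-$*$ closed, because each $K_n$ is compact and each $\R_+K_n$ is closed. If $\phi$ lies outside it, then there is $u\in M_n(S)^\sa$ with $\eta(u)\le1$ for all $\eta\in K-\R_+K$ and $\phi(u)\not\le1$. By scaling, $0\le\eta(u)\le1$ for all $\eta\in K$. The compressions of $S\subseteq B(H)$ to finite dimensional subspaces belong to $K$, so $u$ is a positive contraction.
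\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Suppose that $C$ has the stated property. Let $0\le\phi\le\psi\in K_n$, and let $x\in M_n(S)$ be a selfadjoint contraction. Choose positive $y_\pm\ge\pm x$ of norm at most $C$. Then $\pm\phi(x)\le\phi(y_\pm)\le\psi(y_\pm)\le C$. By \eqref{eq:smith}, $c_n\le C$.

Conversely, let $C>c_n$. Let $D$ be the levelwise closure of the set of selfadjoint matrices that are dominated by a positive matrix of norm at most $C$. Suppose that a selfadjoint contraction $x\in M_n(S)$ lies outside $D$. Choose $\phi\in M_n(S^*)^\sa$ with $\phi\le1$ on $D$ and $\phi(x)\not\le1$. Since $D$ contains all negative matrices, $\phi\ge0$. By Lemma \ref{lem:polar}, $C\phi\in I_n$. Hence $\|\phi\|\le c_n/C<1$, a contradiction. Now apply Lemma \ref{lem:series}.

\medskip

(2) The set $(K-\R_+K)\cap(\R_+K-K)$ consists of the $\phi$ with $-\psi_1\le\phi\le\psi_2$ for some $\psi_1,\psi_2\in K$. Let $C_0$ be the supremum of the norms of its elements, which is the infimum in (2). If $\Phi$ is an embedding as in the definition of $d(S)$ with $\|\Phi\|_\cb=1$, then $-1\le\Phi(\phi)\le1$ for each such $\phi$. Thus $C_0\le\|\Phi^{-1}\|_\cb$, and so $C_0\le d(S)$.

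Suppose that $C_0<\infty$. Define $\Phi(f)=\bigoplus_uf(u)$, where $u$ ranges over the positive contractive matrices over $S$. This map is selfadjoint and completely contractive, and a selfadjoint $\phi$ is positive if and only if $\Phi(\phi)$ is. If $\phi$ is selfadjoint and $\|\Phi(\phi)\|\le1$, then Lemma \ref{lem:polar}, applied to $\pm\phi$, gives $\|\phi\|\le C_0$. Passing to off-diagonal $2\times2$ matrices gives $\|\Phi^{-1}\|_\cb\le C_0$. Hence $d(S)=C_0$.

Clearly $c_n\le C_0$. If $-\psi_1\le\phi\le\psi_2$ with $\psi_1,\psi_2\in K_n$, then $(\phi+\psi_1)/2\in I_n$, so $\|\phi\|\le2c_n+1$.

\medskip

(3) The inequality is Lemma \ref{lem:average} applied to $I$. For the example, fix $m$ and let $T$ and $\zeta_n$ be as in Example \ref{eg:compacts}. Order the matrices over $V=T\oplus\C$ by declaring a selfadjoint $(x,s)$ to be positive when $\pm x\le s\otimes1_T$. Let $f(x,s)=s$. Let $J_k$ be the set of selfadjoint linear maps $\eta:V\to M_k$ such that $\eta$ and $1_k\otimes f-\eta$ are completely positive. The sets $J_k$ form a matrix convex set. For every unital completely positive $\theta:T\to M_k$, the maps
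\[
\eta_\theta^\pm(x,s)=\tfrac12\big(s1_k\pm\theta(x)\big)
\]
belong to $J_k$.

Write $\eta\in J_k$ as $\eta(x,s)=\eta_0(x)+sa$. Then $0\le a\le1$. Let $x$ be a selfadjoint contractive matrix over $T$. Apply $\eta$ to $(\pm x,1)$, apply $1_k\otimes f-\eta$ to $(\mp x,1)$, and add. This gives $1\pm2\eta_0(x)\ge0$, so
\begin{equation}\label{eq:half}
\|2\eta_0\|_\cb\le1.
\end{equation}

Give $V$ the matrix norms induced by $\pi_0=\bigoplus_{\eta\in J_m}\eta$. By \eqref{eq:half} and the presence of the maps $\eta_\theta^\pm$, the norm on $V$ is equivalent to $\|x\|+|s|$, and so it is complete. By Lemma \ref{lem:average}, each $\eta\in J_k$ with $k\ge m$ has cb-norm at most $2k$. Thus
\[
\pi=\pi_0\oplus\bigoplus_{k\ge m}\bigoplus_{\eta\in J_k}\frac{\eta}{2k}
\]
induces the same matrix norms as $\pi_0$. It induces the given matrix order, because the maps $\eta_\theta^\pm$ detect positivity. We identify $V$ with the operator system $S=\pi(V)$.

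We claim that $K_m=J_m$. Clearly $J_m\subseteq K_m$. The selfadjoint matrices $\phi$ with $\phi\le1\otimes f$ form a closed matrix convex set containing $\pm J_m$. By Lemma \ref{lem:ball}, this set contains $K_m$, which proves the claim. Since $0\le\phi\le\psi\in J_m$ implies $\phi\in J_m$, we get $c_m=1$.

Now let $n\ge m$ and $z=(2\zeta_n,0)\in M_n(S)$. By \eqref{eq:zeta} and \eqref{eq:half}, $\|z\|\le1$. Let $\theta:T\to M_n$ be compression to the first $n$ coordinates. Since $f$ is a quasistate and $0\le\eta_\theta^+\le1_n\otimes f$, we have $\eta_\theta^+\in I_n$. Hence $c_n\ge\|\eta_\theta^+(z)\|=\|\theta(\zeta_n)\|=2n/m-1$.
\end{proof}

By Theorem \ref{thm:B}(1), Baire's theorem and Lemma \ref{lem:series}, $S$ is positively generated if and only if $c_1<\infty$. Adding positive majorants of $x$ and $-x$ shows that, for $x\in M_n(S)^\sa$ and $C>2c_n$,
\begin{equation}\label{eq:modulus}
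\text{there is $u\in M_n(S)^+$ with $\pm x\le u$ and $\|u\|\le C\|x\|$.}
\end{equation}

\section{The optimal constant for function systems}\label{sec:function}

Fix $n\ge2$, and write $\delta=\delta_n$ and $\kappa=\kappa_n$. For $v,w\in\Omega$, put
\[
H_v=\frac{vv^*-\delta1}{1-\delta},\qquad h(v,w)=\langle H_vw,w\rangle=\frac{|\langle v,w\rangle|^2-\delta}{1-\delta}.
\]
The first part of the next lemma gives the upper bound in Theorem \ref{thm:C}, and the second gives the matching lower bound.

\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item For all $a\in M_n^\sa$ and $v\in\Omega$,
\[
|\langle av,v\rangle|\le\kappa n\int|\langle v,w\rangle|^2\,|\langle aw,w\rangle|\,dw.
\]
\item For all $w\in\Omega$, we have $\int|h(v,w)|\,vv^*\,dv=(\kappa n)^{-1}1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=|\langle v,w\rangle|^2$ and $s=\sgn(t-\delta)$. Put $\Delta=(1-\delta)(1+n\delta)=1+(n-1)\delta-n\delta^2$, so that $2(1-\delta)^{n-1}=1/\Delta$. Weight the distribution of $t$ by $1$, by $t$ and by $t(1-t)$, and normalize. The three resulting probabilities of $\{t>\delta\}$ are
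\[
(1-\delta)^{n-1},\qquad(1-\delta)^{n-1}(1+(n-1)\delta),\qquad(1-\delta)^n(1+n\delta)=\tfrac12.
\]
Consequently
\[
\E s=\frac{1-\Delta}{\Delta},\qquad n\E[st]=\frac{n\delta^2}{\Delta}=\frac1\kappa,\qquad\E[st(1-t)]=0.
\]
In particular, $n\E[st^2]=1/\kappa$.

The matrix $Q=n\int st\,ww^*\,dw$ commutes with the unitaries fixing $v$. It satisfies $\langle Qv,v\rangle=\tr Q=1/\kappa$, so $Q=vv^*/\kappa$. Taking the trace against $a$ proves (1).

Similarly, $R=n\int|t-\delta|\,vv^*\,dv$ commutes with the unitaries fixing $w$. We have
\begin{align*}
\langle Rw,w\rangle&=n\E[st^2]-\delta n\E[st]=\frac{1-\delta}{\kappa},\\
\tr R&=n\E[st]-n\delta\,\E s=\frac{n^2\delta^2(1-\delta)}{\Delta}=\frac{n(1-\delta)}{\kappa}.
\end{align*}
Hence $R=(1-\delta)\kappa^{-1}1$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $S$ be a function system with $c_1<\infty$. Let $x\in M_n(S)$ be a selfadjoint contraction, and let $\eps>0$. The elements $x_w$ span a finite dimensional real space, whose unit ball is dominated by some $e\in S^+$.

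Take a fine finite Borel partition of $\Omega$. On each piece, apply \eqref{eq:modulus} to one of the $x_w$ and add a small multiple of $e$. This yields a simple function $w\mapsto u^w\in S^+$ with $\pm x_w\le u^w$ and $\|u^w\|\le2c_1+\eps$. Put
\[
u=\kappa n\int ww^*\otimes u^w\,dw.
\]
Since $n\E t=1$, \eqref{eq:min} gives $\|u\|\le\kappa(2c_1+\eps)$. Apply Lemma \ref{lem:kappa}(1) to the value of $x$ at each point of the underlying space. This gives $\pm x_v\le u_v$ for all $v$, so $\pm x\le u$. Then $(u+x)/2$ is positive and dominates $x$. By Theorem \ref{thm:B}(1), $c_n\le\kappa c_1+1/2$.

\medskip

For the lower bound, fix $M\ge1$. On the space of pairs $(\sigma,\xi)\in M_n\oplus\ell^1(\Omega)$, write $\xi(B)=\sum_{w\in B}\xi(w)$ and consider the following selfadjoint functionals:
\begin{enumerate}
\item[(a)] $\tr(a\sigma)+\xi(\Omega)$, for selfadjoint contractions $a\in M_n$;
\item[(b)] $\xi(B)$, for $B\subseteq\Omega$;
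\item[(c)] $f_v^\pm(\sigma,\xi)=\sum_w|h(v,w)|\,\xi(w)\pm M\tr(H_v\sigma)$, for $v\in\Omega$.
\end{enumerate}
On selfadjoint pairs, the families (a) and (b) induce the complete norm
\[
\max\{\|\sigma\|_1+|\xi(\Omega)|,\ \xi_+(\Omega),\ \xi_-(\Omega)\}.
\]
Multiply the family (c) by a positive constant small enough to make its members contractive for this norm. Evaluation on all three families then identifies the space with a function system $S_n$. Its selfadjoint part has the displayed norm, and its positive cone is where all the functionals are nonnegative.

Let $(\sigma,\xi)$ be a selfadjoint contraction, and let $\sigma=\sum_j\mu_jw_jw_j^*$ be a spectral decomposition. Let $\nu\in\ell^1(\Omega)$ have mass $|\mu_j|$ at $w_j$ and vanish elsewhere. Since $\tr(H_v\sigma)=\sum_j\mu_jh(v,w_j)$, the pairs $(\pm\sigma,M\nu)$ are positive. So are the pairs $(0,\xi_\pm)$. Hence
\[
\tfrac12(\sigma,M\nu)+(0,\xi_+)
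\]
is positive and dominates $(\sigma,\xi)$. Its norm is at most $(M+3)/2$, so $c_1(S_n)\le(M+3)/2$.

Now let $x=\sum_{i,j}E_{ij}\otimes(E_{ji},0)\in M_n(S_n)$. Then $x_v=(vv^*,0)$, so $\|x\|=1$ and $f_v^+(x_v)=M$. Suppose that $y\ge0$ and $y\ge x$, and let $(y(w))_{w\in\Omega}$ be the matrix valued $\ell^1$-component of $y$. For each $v$,
\[
M\le f_v^+(y_v)+f_v^-(y_v)=2\sum_w|h(v,w)|\,\langle y(w)v,v\rangle.
\]
Integrating over $v$ and using Lemma \ref{lem:kappa}(2) gives
\[
\frac{M\kappa}{2}\le\frac1n\tr\sum_wy(w)\le\Big\|\sum_wy(w)\Big\|\le\|y\|.
\]
The last inequality holds because $\xi(\Omega)$ is one of the defining functionals. Thus $c_n(S_n)\ge M\kappa_n/2$.

Finally, let $S$ be the $c_0$-direct sum of the $S_n$. By Theorem \ref{thm:B}(1), $c_k(S)=\sup_nc_k(S_n)$ for each $k$, so $S$ satisfies the required estimates. Letting $M\to\infty$ shows that each $\kappa_n$ is optimal.
\end{proof}

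\section{Dualizability and order units}\label{sec:units}

In this section $S$ is a function system. We write $X$ for the real ordered Banach space $S^\sa$, so that $X^*=(S^*)^\sa$ and $X^{**}=(S^{**})^\sa$. Apart from the final assertion, the following lemma is classical; see \cite{AE}. For the final assertion, compare \cite{JN}.

\begin{lemma}\label{lem:additive}
The space $X^{**}$ has an order unit if and only if there is $C>0$ with
\begin{equation}\label{eq:additive}
\sum_i\|f_i\|\le C\Big\|\sum_if_i\Big\|\quad\text{for all finite families of positive }f_i\in X^*.
\end{equation}
In this case, $S$ is dualizable.
\end{lemma}

\begin{proof}
If $e$ is an order unit, then $[-e,e]$ contains a ball of some radius $r>0$ by Baire's theorem. So $e(f)\ge r\|f\|$ for $f\ge0$, and \eqref{eq:additive} follows. Conversely, \eqref{eq:additive} says that the convex hull of the positive unit vectors of $X^*$ stays away from $0$. Separation gives $e\in X^{**}$ with $e(f)\ge\|f\|$ for all $f\ge0$, and this is an order unit.

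Assume \eqref{eq:additive}. In $\ell^\infty_k(X)$, let $D$ be the set of tuples $(y-p_1,\dots,y-p_k)$ with $\|y\|\le C$ and $p_i\ge0$. If a functional $(f_i)$ is at most $1$ on $D$, then $f_i\ge0$ and $C\|\sum f_i\|\le1$, so $\sum\|f_i\|\le1$. Hence the closure of $D$ contains the unit ball. By Lemma \ref{lem:series}, each finite subset of the unit ball of $X$ has an upper bound of norm at most $2C$.

Let $x\in M_n(S)$ be a selfadjoint contraction. The set consisting of $0$ and the elements $x_v$ is finite dimensional, so it lies in the convex hull of finitely many vectors of norm at most $2$. It therefore has an upper bound $y$ with $\|y\|\le4C$. By \eqref{eq:min}, $1_n\otimes y$ is positive and dominates $x$. Thus $c_n\le4C$ for all $n$.
\end{proof}

For the converse, we begin with the standard device of testing a minimal operator space on anticommuting symmetries. Below, $\ell^2_k$ is real, with standard basis $(\mathbf e_i)$.

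\begin{lemma}\label{lem:clifford}
Let $S$ be dualizable, and let $C>2\sup_nc_n$. For every operator $u:\ell^2_k\to X$ and every finite family of positive $f_i\in X^*$,
\[
\sum_i\|u^*f_i\|\le C\|u\|\Big\|\sum_if_i\Big\|.
\]
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_k\in M_N$ be anticommuting selfadjoint unitaries, and let $x=\sum_j\gamma_j\otimes u\mathbf e_j$. For real $\theta$, we have $(\sum_j\theta_j\gamma_j)^2=\|\theta\|_2^2\,1$. Evaluating at points gives $\|x\|\le\|u\|$. By \eqref{eq:modulus}, there is $y\ge\pm x$ with $\|y\|\le C\|u\|$.

If $f\ge0$, then $f(y)\ge\pm f(x)$, and $f(x)$ is $\|u^*f\|$ times a selfadjoint unitary. Taking traces against the two spectral projections of that unitary gives $N^{-1}\tr f(y)\ge\|u^*f\|$. Now sum over the $f_i$.
\end{proof}

For a finite sequence $z=(z_i)$ in a Banach space, put $\ell(z)=(\E\|\sum g_iz_i\|^2)^{1/2}$, where the $g_i$ are independent standard real Gaussians. Suppose that $X$ has nontrivial type. Then $X$ and $X^*$ have finite cotype \cite{MP}, and $X$ is $K$-convex by Pisier's theorem \cite{Pis}. We use the Gaussian forms of these facts; see \cite{PisBook}. There are constants $q,A<\infty$ such that:
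\begin{enumerate}
\item[(i)] $(\sum\|z_i\|^q)^{1/q}\le A\ell(z)$ for every finite sequence $z$ in $X$ or in $X^*$;
\item[(ii)] for all $f_1,\dots,f_k\in X^*$, there are $x_1,\dots,x_k\in X$ with $\ell(x)\le A$ and $\sum f_i(x_i)\ge\ell(f)$.
\end{enumerate}

\begin{proposition}\label{prop:type}
If $S$ is dualizable and has nontrivial type, then \eqref{eq:additive} holds for some constant.
\end{proposition}

\begin{proof}
Suppose not. We first show that, for every $k$, there are positive unit vectors $f_1,\dots,f_k\in X^*$ with
\begin{equation}\label{eq:sample}
\Big\|\sum_if_i\Big\|\le4\ell(f).
\end{equation}
Since \eqref{eq:additive} fails, there is a random positive unit vector $F$, taking finitely many values, with $\|\E F\|\le1/k$. Let $F_1,\dots,F_k$ be independent copies of $F$, and let $r_i$ be independent random signs. Symmetrization and comparison with Gaussians give
\[
\E\Big\|\sum F_i\Big\|\le1+2\,\E\Big\|\sum r_iF_i\Big\|\le1+\sqrt{2\pi}\,\E\,\ell(F_1,\dots,F_k).
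\]
Since $\ell(F_1,\dots,F_k)\ge1$ and $1+\sqrt{2\pi}<4$, some realization satisfies \eqref{eq:sample}.

Put $R=\ell(f)$, so that $R\ge k^{1/q}/A$ by (i). Choose $x_i$ as in (ii), and define $u:\ell^2_k\to X$ by $u\mathbf e_i=x_i$. Then $\|u\|\le\ell(x)\le A$.

Let $C$ be as in Lemma \ref{lem:clifford}, and put $\eps=1/(8C)$. Choose a maximal orthonormal family $\theta_1,\dots,\theta_j$ in $\ell^2_k$ with $\|u\theta_l\|>\eps$ for all $l$. Let $Q$ be the projection onto its span. By maximality, $\|u(1-Q)\|\le\eps$. Rotation invariance of Gaussians gives $\ell(u\theta_1,\dots,u\theta_j)\le\ell(x)$. Hence $j\le(A^2/\eps)^q$ by (i), and this bound does not depend on $k$.

Lemma \ref{lem:clifford} and \eqref{eq:sample}, applied to $u(1-Q)$ and to $u$, give
\[
\sum_i\|(1-Q)u^*f_i\|\le4C\eps R=\frac R2,\qquad
\sum_i\|u^*f_i\|^2\le A\sum_i\|u^*f_i\|\le4CA^2R.
\]
Since $\sum_i\|Q\mathbf e_i\|^2=j$, the Cauchy--Schwarz inequality yields
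\[
R\le\sum_i\langle(1-Q)u^*f_i,\mathbf e_i\rangle+\sum_i\langle u^*f_i,Q\mathbf e_i\rangle\le\frac R2+2A\sqrt{CjR}.
\]
Thus $R\le16A^2Cj$. For large $k$, this contradicts $R\ge k^{1/q}/A$.
\end{proof}

The counterexample rests on the noncommutative little Grothendieck inequality of Pisier and Haagerup \cite[Theorem A.1]{Haa}. It states that for a bounded operator $u$ from a C*-algebra to a Hilbert space, there are states $\omega_1,\omega_2$ with
\[
\|u(a)\|^2\le\|u\|^2\big(\omega_1(a^*a)+\omega_2(aa^*)\big)\quad\text{for all }a.
\]

\begin{example}\label{eg:exotic}
Consider all pairs $(n,b)$ in which $b=(b_i)_{i\ge1}$ is a sequence in $M_n^\sa$ with $\sum_ib_i^2\le1$. Let $\mathcal N=\prod_{(n,b)}M_n$, with coordinate maps $\pi_{n,b}$. Define $a_i\in\mathcal N$ by $\pi_{n,b}(a_i)=b_i$. Then
\[
\|a_i\|=1,\qquad\sum_{i\le k}a_i^2\le1,\qquad\Big\|\sum_{i\le k}a_i\Big\|\le\sqrt k.
\]
Make $S=\C\oplus\mathcal N_*$ into a function system by evaluating on the functionals
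\[
(s,\sigma)\mapsto s+\sigma(a)\quad(a\in\mathcal N^\sa,\ \|a\|\le1),\qquad f_i(s,\sigma)=\sigma(a_i)\quad(i\ge1).
\]
The norm of a selfadjoint pair is $|s|+\|\sigma\|$. Since $\mathcal N_*$ embeds isometrically in a trace class, $S$ has cotype $2$ \cite{TJ}. The $f_i$ are positive unit vectors with $\|\sum_{i\le k}f_i\|\le\sqrt k$. By Lemma \ref{lem:additive}, $S^{**}$ has no order unit.

To see that $S$ is dualizable, let $x=(s,\sigma)\in M_n(S)$ be a selfadjoint contraction. Here $s\in M_n^\sa$, and $\sigma:\mathcal N\to M_n$ is normal and selfadjoint. For every selfadjoint contraction $a$, we have $\|s+\sigma(a)\|\le1$. It follows that $\sigma$ has operator norm at most $2$. Applying the little Grothendieck inequality to $a\mapsto\sigma(a)v$, for each unit vector $v$, gives $\sum_i\sigma(a_i)^2\le8$.

Hence $b_i=|\sigma(a_i)|/\sqrt8$ defines one of the coordinates of $\mathcal N$. Put $\sigma'=\sqrt8\,\pi_{n,b}$ and $y=(s',\sigma')$, where $s'=(1+\sqrt8)1_n$. For every selfadjoint contraction $a$ and every $i$,
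\[
s'+\sigma'(a)\ge1\ge\pm(s+\sigma(a)),\qquad\sigma'(a_i)=|\sigma(a_i)|\ge\pm\sigma(a_i).
\]
So $y\ge\pm x$, and in particular $y\ge0$. Also $\|y\|\le1+2\sqrt8<7$. By Theorem \ref{thm:B}, $c_n\le7$ for all $n$, and $S$ is dualizable.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Combine Lemma \ref{lem:additive}, Proposition \ref{prop:type} and Example \ref{eg:exotic}.
\end{proof}

We do not have a criterion for arbitrary function systems that avoids matrices. In particular, the following case is not settled here.

\begin{question}
If a dualizable function system is isomorphic to $\ell^1$ as a Banach space, must its bidual have an order unit?
\end{question}

\section{When positive generation suffices}\label{sec:generation}

An operator space $E$ is completely isomorphic to a maximal one if and only if there is a constant $\lambda$ with
\begin{equation}\label{eq:max}
\|\theta\|_\cb\le\lambda\|\theta\|\quad\text{for all $k$ and all bounded }\theta:E\to M_k.
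\end{equation}
In this section, unadorned norms of maps are operator norms.

\begin{proof}[Proof of Theorem \ref{thm:E}]
Assume (1), and let $S$ be as in (2). Then $S$ satisfies \eqref{eq:max} for some $\lambda$, and $c_1<\infty$. If $\phi\in I_n$, then $\phi_v\in I_1$ for every unit vector $v$. Hence $\|\phi(x)\|\le c_1\|x\|$ for selfadjoint $x\in S$, and so $\|\phi\|\le2c_1$. Therefore $c_n\le2\lambda c_1$ for all $n$, and $S$ is dualizable.

Assume (2). Choose a bounded selfadjoint functional $f$ on $E$ and a selfadjoint $e\in E$ with $f(e)=1$. Put $F=\ker f$. We may assume $F\ne0$. Let $\Theta_k$ be the set of selfadjoint contractions $F\to M_k$. By Lemma \ref{lem:average}, these have cb-norm at most $2k-1$. For $x\in F$ and $s\in\C$, define
\[
\pi(x+se)=(s1+x)\oplus(s1-x)\oplus\bigoplus_{k\ge1}\bigoplus_{\theta\in\Theta_k}\frac{s1_k+\theta(x)}{2k}.
\]
This map is selfadjoint and completely bounded. The first two summands show that it is completely bounded below. The operator system $S=\pi(E)$ is positively generated, since $\pi(e)\ge0$ and $\pi(x+\|x\|e)\ge0$ for every selfadjoint $x\in F$. So $S$ is dualizable, and $c=\sup_kc_k(S)$ is finite.

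Averaging the first two summands shows that $f\circ\pi^{-1}$ is a quasistate of $S$. For $\theta\in\Theta_k$, the two maps
\[
\pi(x+se)\mapsto\tfrac12\big(s1_k\pm\theta(x)\big)
\]
are completely positive, because they are positive multiples of summands of $\pi$. Their sum is $1_k\otimes(f\circ\pi^{-1})$. Hence they belong to $I_k$, and have cb-norm at most $c$. Restricting to $\pi(F)$ gives $\|\theta\|_\cb\le2c\|\pi\|_\cb$ for all $k$ and all $\theta\in\Theta_k$.

Splitting an arbitrary map into its real and imaginary parts shows that $F$ satisfies \eqref{eq:max}. Since $F$ is a closed hyperplane in $E$, so does $E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} R. Araiza and T. Oikhberg, \emph{On matricial order operator spaces}, arXiv:2605.21982 (2026).

\bibitem{AE} L. Asimow and A. J. Ellis, \emph{Convexity theory and its applications in functional analysis}, Academic Press, 1980.

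\bibitem{ADMPR} G. Aubrun, K. R. Davidson, A. M\"uller-Hermes, V. I. Paulsen and M. Rahaman, \emph{Completely bounded norms of $k$-positive maps}, arXiv:2401.12352 (2024).

\bibitem{DK} K. R. Davidson and M. Kennedy, \emph{Noncommutative Choquet theory}, arXiv:1905.08436 (2019).

\bibitem{EW} E. G. Effros and S. Winkler, \emph{Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems}, J. Funct. Anal. \textbf{144} (1997), 117--152.

\bibitem{Haa} U. Haagerup, \emph{The Grothendieck inequality for bilinear forms on C*-algebras}, Adv. Math. \textbf{56} (1985), 93--116.

\bibitem{Han} K. H. Han, \emph{Matrix regular operator space and operator system}, arXiv:1002.1520 (2010).

\bibitem{HKM} A. Humeniuk, M. Kennedy and N. Manor, \emph{An extension property for noncommutative convex sets and duality for operator systems}, arXiv:2312.04791 (2023).

\bibitem{JN} Y.-S. Jia and C.-K. Ng, \emph{Duality for operator systems with generating cones}, arXiv:2504.05724 (2025).

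\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{Ng} C.-K. Ng, \emph{Dual spaces of operator systems}, arXiv:2105.11112 (2021).

\bibitem{Pau} V. I. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{Pis} G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. \textbf{115} (1982), 375--392.

\bibitem{PisBook} G. Pisier, \emph{The volume of convex bodies and Banach space geometry}, Cambridge University Press, 1989.

\bibitem{Smi} R. R. Smith, \emph{Completely bounded maps between C*-algebras}, J. London Math. Soc. \textbf{27} (1983), 157--166.

\bibitem{Tay} P. D. Taylor, \emph{The extension property for compact convex sets}, Israel J. Math. \textbf{11} (1972), 159--163.

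\bibitem{TJ} N. Tomczak-Jaegermann, \emph{The moduli of smoothness and convexity and the Rademacher averages of the trace classes $S_p$ $(1\le p<\infty)$}, Studia Math. \textbf{50} (1974), 163--182.

\bibitem{Wer} W. Werner, \emph{Subspaces of $L(H)$ that are $*$-invariant}, J. Funct. Anal. \textbf{193} (2002), 207--223.

\end{thebibliography}

\end{document}
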